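\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dZ}[1]{\|#1\|_{\mathbb{Z}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bishop operators]{Cyclicity and reflexivity results for Bishop operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\alpha f(x)=xf(\{x+\alpha\})$ be the Bishop operator on $L^p[0,1)$. We prove that $T_\alpha$ is cyclic for almost every $\alpha$ and all $1\leq p<\infty$, and that the same holds for the direct sum of countably many copies of it. We also prove that for every irrational $\alpha$ and all $1<p<\infty$, both $T_\alpha$ and its commutant are reflexive, with a uniform distance estimate.
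\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problems and the main results}

This paper concerns the orbits and the invariant subspaces of a weighted rotation. Let $\alpha\in(0,1)$ be irrational and let $R_\alpha(x)=x+\alpha \pmod 1$. The \emph{Bishop operator} on $L^p=L^p[0,1)$ is
\[ T_\alpha f(x)=x\,f(R_\alpha x). \]
In the 1950s Bishop suggested that these operators might have no nontrivial invariant subspace. (Subspaces are closed. A subspace is \emph{hyperinvariant} if it is invariant under every operator commuting with $T_\alpha$.) The classical result is Davie's.

\begin{thm}\cite{davie}
If $\alpha$ is not a Liouville number, then $T_\alpha$ has a nontrivial hyperinvariant subspace in $L^2$.
\end{thm}

\noindent MacDonald \cite{macdonald} treated other weights, and some Liouville numbers were reached in \cite{flattot, cgmu}. The arithmetic hypothesis was removed very recently, by Gallardo-Guti\'errez and Monsalve L\'opez for $p=2$ and, independently, by Tcaciuc for all $p$.

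\begin{thm}\cite{gm, tcaciuc}\label{thm:known}
For every irrational $\alpha$ and $1\leq p<\infty$, $T_\alpha$ has a nontrivial hyperinvariant subspace in $L^p$.
\end{thm}

A vector $f$ is \emph{cyclic} if the vectors $T_\alpha^nf$, $n\geq 0$, have dense span, and an operator is cyclic if it has such a vector. Bishop's suggestion was that every nonzero vector might be cyclic, and Theorem \ref{thm:known} refutes it. Two problems remain. Is \emph{any} vector cyclic? And how many invariant subspaces are there?

For rational parameters the first problem was studied by Chalendar and Partington \cite{cp}. B\'ehani \cite{behani} showed that $T_\alpha$ is never supercyclic, that it is cyclic for a dense $G_\delta$ set of $\alpha$, and that certain functions are cyclic when the denominators of the convergents of $\alpha$ grow fast enough. Ma \cite{ma} gave explicit growth conditions, and an explicit $\alpha$ for which every nonzero polynomial is cyclic. These results pass from a rational parameter to irrationals extremely close to it, and they leave open the case of Lebesgue-typical $\alpha$. We settle that case.

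\begin{thmA}
For almost every $\alpha$ and every $1\leq p<\infty$, the cyclic vectors of $T_\alpha$ form a dense $G_\delta$ subset of $L^p$. The same is true of the $\ell^p$-direct sum of finitely or countably many copies of $T_\alpha$.
\end{thmA}

In the continued fraction notation recalled below, the full measure condition is
\begin{equation}\label{eqn:condition}
\limsup_{n\to\infty,\ n \text{ even}} \frac{a_{n+1}}{\log q_n}=\infty.
\end{equation}
It holds, for instance, for $\alpha=[0;1,4,9,16,\ldots]$. We know of no earlier example of a cyclic $T_\alpha$ with $\alpha$ neither rational nor Liouville.

For the second problem, recall that an operator is \emph{reflexive} if every operator preserving all of its invariant subspaces is a weak operator limit of polynomials in it. We write $\Lat\cS$ for the family of subspaces invariant under a set of operators $\cS$. The next theorem has no arithmetic hypothesis.

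\begin{thmB}
Let $\alpha$ be irrational and $1<p<\infty$. Let $\cS$ be a weak$^*$ closed unital subalgebra of the commutant of $T_\alpha$. Then for every bounded operator $B$ on $L^p$,
\begin{equation}\label{eqn:distance}
\dist(B,\cS)\leq 7\sup\{\dist(Bf,\mathcal M): \mathcal M\in\Lat\cS,\ f\in \mathcal M,\ \|f\|_p\leq 1\}.
\end{equation}
In particular, $T_\alpha$ is reflexive, and any operator preserving all hyperinvariant subspaces of $T_\alpha$ commutes with $T_\alpha$. Moreover, the union of the proper hyperinvariant subspaces is dense in $L^p$.
\end{thmB}

\noindent For $p>1$ this contains Theorem \ref{thm:known}, which is not used in the proof. It also shows that the dense $G_\delta$ set in Theorem A has empty interior. We do not know whether Theorem A holds for every irrational $\alpha$, or whether Theorem B holds for $p=1$.

The approach comes from the work of Chaika and Constantine \cite{cc} on undetermined points of Sturmian sequences. They cut time into blocks of length $q_n$ and exploit two phenomena. First, an exceptionally large partial quotient produces a long run of blocks which differ only by a slow drift, and this run outweighs all earlier scales. Second, the Rokhlin towers attached to different scales are almost independent, so that almost every point lies in many of them. Here the first phenomenon gives Theorem A, and also Theorem B when the partial quotients are unbounded. The second gives Theorem B when they are bounded.

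Several other ingredients are borrowed. Estimating the product of the weights over a block by Stirling's formula goes back to \cite{davie} (see also \cite{cgmu}). The slope $q\log q$ of its logarithm is the shear familiar from Arnol'd flows \cite{sk}. The passage from Proposition \ref{prop:copies} to Theorem B is an $L^p$ version of Brown's technique \cite{brown, bfp} and of Bercovici's theorem on hyper-reflexivity \cite{bercovici}. The passage from Proposition \ref{prop:spread} to Theorem A is the usual transitivity argument of linear dynamics \cite{bm}. The new work is in those two propositions.

\subsection{Notation and plan of the paper}

We identify $[0,1)$ with the circle and write $\lambda$ for Lebesgue measure, $\{x\}$ for the fractional part of $x$, and $\dZ{x}$ for its distance to $\mathbb Z$. Scalars are complex, $e_\nu(x)=\exp(2\pi\ii\nu x)$, and null sets are ignored. Put $R=R_\alpha$, $T=T_\alpha$ and $Uf=f\circ R$. For $m\geq 0$ let
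\[ w_m(x)=\prod_{j=0}^{m-1}\{x+j\alpha\},\qquad w_{-m}=\frac{1}{w_m\circ R^{-m}}. \]
Then $T^m=w_mU^m$ for $m\geq0$, and $w_{m+m'}=w_m\cdot(w_{m'}\circ R^m)$ for all integers $m,m'$.

Let $\alpha=[0;a_1,a_2,\ldots]$ have convergents $p_n/q_n$, with $p_0/q_0=0/1$, and set $\theta_n=q_n\alpha-p_n$. We use the following standard facts \cite{khinchin}: $\theta_n$ has sign $(-1)^n$, $q_{n+2}\geq 2q_n$, $|q_n\theta_{n+1}-q_{n+1}\theta_n|=1$, and
\begin{equation}\label{eqn:cf}
\frac{1}{2q_{n+1}}<|\theta_n|<\frac{1}{q_{n+1}},\qquad \dZ{\nu\alpha}\geq|\theta_{n-1}|\ \text{ for } 0<|\nu|<q_n.
\end{equation}
We also use the Denjoy--Koksma inequality \cite[Ch.~VI]{herman}: for a function $\phi$ of bounded variation on the circle, $|\sum_{0\leq j<q_n}\phi(x+j\alpha)-q_n\int\phi\,d\lambda|\leq \operatorname{Var}\phi$. When $n$ is understood we abbreviate
\[ q=q_n,\qquad \theta=\theta_n,\qquad \delta=q|\theta|<\frac1{a_{n+1}},\qquad L=\log q. \]

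Section \ref{sec:reflexive} proves Theorem B. We show there that the commutant of $T$ almost commutes with certain translations and modulations, which do not commute with each other. Section \ref{sec:cyclic} proves Theorem A by constructing polynomials in $T^{q}$ at a large partial quotient. The only result it needs from Section \ref{sec:reflexive} is Lemma \ref{lem:block}.

\section{Abundance of invariant subspaces}\label{sec:reflexive}

Fix an irrational $\alpha$ and $1<p<\infty$. Let $p'$ be the conjugate exponent and $\langle f,g\rangle=\int fg\,d\lambda$. Let $\cA$ be the commutant of $T$ and $\cA_1$ its unit ball. For $f\in L^p$ and $g\in L^{p'}$, let $f\otimes g$ be the functional $A\mapsto\langle Af,g\rangle$ on $\cA$, so that
\[ \|f\otimes g\|=\sup_{A\in\cA_1}|\langle Af,g\rangle|. \]
Most of this section is spent on the following statement. In it, the unit circle $S^1\subset\mathbb C$ carries normalized arc length.

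\begin{prop}\label{prop:copies}
There are measurable functions $\zeta_j:[0,1)\to S^1$ such that for all $b,c\in C(S^1)$, $f\in L^p$ and $g\in L^{p'}$,
\[ \Big\|\,b(\zeta_j)f\otimes c(\zeta_j)g-\Big(\int_{S^1} bc\Big)f\otimes g\,\Big\|\to0, \]
while $\|b(\zeta_j)f\|_p\to\|b\|_p\|f\|_p$ and $\|c(\zeta_j)g\|_{p'}\to\|c\|_{p'}\|g\|_{p'}$.
\end{prop}

Commutation with $T$ enters only through the next lemma.

\begin{lem}\label{lem:conj}
Let $A\in\cA_1$ and $m\in\mathbb Z$. If $f, f/w_m\in L^p$ and $g,w_mg\in L^{p'}$, then
\[ \langle Af,g\rangle=\langle U^mAU^{-m}(f/w_m),\,w_mg\rangle. \]
In particular, $|\langle Af,g\rangle|\leq\|f/w_m\|_p\|w_mg\|_{p'}$.
\end{lem}

\begin{proof}
If $m\geq0$, then $f=T^mU^{-m}(f/w_m)$, so $Af=w_mU^mAU^{-m}(f/w_m)$. If $m=-k<0$, then $U^k(f/w_m)=T^kf$, so $U^{-k}AU^k(f/w_m)=U^{-k}T^kAf=(Af)/w_m$.
\end{proof}

For an operator $B$ on $L^p$ put $|B|_*=\sup\{|\langle Bf,g\rangle|:|f|\leq 1,\ |g|\leq1\}$. Call a sequence of operators $V_j$ \emph{central} if
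\[ \sup_{A\in\cA_1}|AV_j-V_jA|_*\to0. \]
Bounded functions are identified with multiplication operators. The uniformly bounded central sequences of functions form an algebra. Also, with $r=\max(p,p')$,
\begin{equation}\label{eqn:small}
|A\phi-\phi A|_*\leq 2\|\phi\|_r\qquad(A\in\cA_1,\ \phi\in L^\infty).
\end{equation}

Given integers $m_j$, call a sequence of real functions $\phi_j$ \emph{tame} if for every $\epsilon>0$ there are an integer $s$, partitions $\{E_j^1,\ldots,E_j^s\}$ of $[0,1)$, and sets $F_j$ such that:
\begin{itemize}
\item for each $l\leq s$ and each $k\in\mathbb Z$, the indicators of the sets $R^{km_j}E_j^l$ form a central sequence;
\item for all large $j$, $\lambda(F_j)>1-\epsilon$ and $\phi_j$ has oscillation at most $\epsilon$ on each $E_j^l\cap F_j$.
\end{itemize}
Tameness is preserved by composition with $R^{\pm m_j}$. By taking common refinements, we see that it is also preserved by sums and differences.

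\begin{lem}\label{lem:three lines}
Let $h_j=\log w_{m_j}$, and suppose that $\Delta_j=h_j\circ R^{m_j}-h_j$ is tame. Then $U^{m_j}$ is central, and so is $\exp(\ii\tau_jh_j)$ for any sequence $\tau_j\in[-1,1]$.
\end{lem}

\begin{proof}
Fix an integer $K\geq2$ and $0<\epsilon<1$, and drop the index $j$. By the cocycle identity, the two functions $\log w_{\pm Km}\mp Kh$ are integer combinations of the $\Delta\circ R^{km}$, $|k|\leq K$, with coefficients depending only on $K$. So both are tame. Choose a partition $\{E^l\}$ and a set $F$ which serve for both. After shrinking $F$ slightly we may assume that $h$ is bounded on $F$.

Let $A\in\cA_1$, and let $f,g$ be bounded by $1$ and vanish off $F$. The function
\[ \Theta(z)=\sum_l\big\langle A(e^{zh}\chi_{E^l}f),\,e^{-zh}\chi_{E^l}g\big\rangle \]
is entire and bounded on vertical strips. On the lines $\operatorname{Re}z=\pm K$, Lemma \ref{lem:conj} with the weights $w_{\pm Km}$ gives
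\[ |\Theta(z)|\leq \sum_l e^\epsilon\lambda(E^l)^{1/p}\lambda(E^l)^{1/p'}\leq 3. \]
By the three lines theorem this bound holds for $|\operatorname{Re}z|\leq K$. By the Schwarz lemma, $|\Theta(z)-\Theta(0)|\leq6/K$ for $|z|\leq1$.

Now let $j\to\infty$. The indicators of $E^l$ and of $R^mE^l$ are central. So, with errors tending to $0$ uniformly in $A,f,g$, the numbers $\Theta(0)$, $\Theta(\ii\tau)$ and $\Theta(1)$ equal
\[ \langle Af,g\rangle,\qquad \langle e^{-\ii\tau h}Ae^{\ii\tau h}f,g\rangle,\qquad \langle U^mAU^{-m}f,g\rangle \]
respectively. For $\Theta(1)$ we have used the identity in Lemma \ref{lem:conj}. Removing the requirement that $f$ and $g$ vanish off $F$, we get
\[ \limsup_{j\to\infty}\sup_{A\in\cA_1}|U^mAU^{-m}-A|_*\leq \frac6K+2\epsilon^{1/p}+2\epsilon^{1/p'}, \]
and the same bound for $e^{-\ii\tau h}Ae^{\ii\tau h}-A$. Since $K$ and $\epsilon$ are arbitrary, the lemma follows.
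\end{proof}

To verify tameness we must understand the weight of one block. When $a_{n+1}$ is large the following description is enough.

\begin{lem}\label{lem:block}
Suppose $q\geq3$ and $\delta\leq1/10$. For $l\in\mathbb Z$ and $0<t<1$ let
\[ G_l(t)=q+\log w_q\Big(\frac{l+t}{q}\Big). \]
The following hold with absolute implied constants.
\begin{enumerate}
\item For $2\delta\leq t\leq1-\delta$, $G_l$ is smooth, $G_l'(t)=L+O(1/t)$ and $G_l''(t)=O(1/t^2)$.
\item Suppose $\theta>0$ and $\delta L\leq1$. For $t\leq 1-\delta$,
\[ \log t-O(1)\leq G_l(t)-(t-\tfrac12)L\leq O(1). \]
For all $t$, $G_l(t)\leq O(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x=(l+t)/q$, then $x+j\alpha=(l+jp_n+t+j\theta)/q$. As $j$ runs over $[0,q)$, $l+jp_n$ runs over all residues modulo $q$. So modulo $1$ these points are $(k+t+d_k)/q$, $0\leq k<q$, where $d_k$ does not depend on $t$, $|d_k|<\delta$, and $d_k\theta\geq 0$. Whenever all the $t+d_k$ lie in $(0,1)$,
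\[ G_l(t)=q+\sum_{k=0}^{q-1}\log\frac{k+t+d_k}{q}. \]
Differentiating gives (1). By Stirling's formula, uniformly for $0<s\leq1$,
\[ q+\sum_{k=0}^{q-1}\log\frac{k+s}{q}=(s-\tfrac12)L+\log s+O(1). \]
Taking $s=t$ and $s=t+\delta$ gives the first part of (2). For the second part, the $k$th fractional part is always at most $(k+2)/q$, so $w_q\leq (q+1)!/q^q$.
\end{proof}

In the next three lemmas we assume that \emph{the partial quotients of $\alpha$ are bounded}, and constants may depend on $\alpha$. Then $q_{n+1}/q_n$ is bounded and $\inf_{\nu\neq0}|\nu|\dZ{\nu\alpha}>0$. Let
\[ \sigma(x)=\sum_{j=0}^{q-1}\big(\{x+j\alpha\}-\tfrac12\big),\qquad D(\nu)=\sum_{j=0}^{q-1}e_\nu(j\alpha). \]
We have $|\sigma|\leq2$ by Denjoy--Koksma. Since $|D(\nu)|=|\sin\pi\nu\theta|/|\sin\pi\nu\alpha|$ for $\nu\neq0$,
\begin{equation}\label{eqn:dirichlet}
|D(\nu)|\leq\min\Big(q,\ \frac1{\dZ{\nu\alpha}},\ \frac{2|\nu|}{q\dZ{\nu\alpha}}\Big).
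\end{equation}
By \eqref{eqn:cf}, any $q$ consecutive multiples of $\alpha$ are $1/(2q)$-separated. So if $q$ consecutive integers are listed as $\nu_1,\ldots,\nu_q$ in increasing order of $\dZ{\nu\alpha}$, then
\begin{equation}\label{eqn:listed}
|D(\nu_k)|=O(q/k).
\end{equation}

\begin{lem}\label{lem:sawtooth}
$\|q+\log w_q-L\sigma\|_2=O(1)$.
\end{lem}

\begin{proof}
The functions $1+\log x$ and $x-\frac12$ have mean zero. For $\nu\neq0$ the $\nu$th Fourier coefficient of the second is $-1/(2\pi\ii\nu)$. Integrating by parts, that of the first is
\[ -\frac1{2\pi\ii\nu}\int_0^1\frac{1-e_{-\nu}(x)}{x}\,dx=-\frac{\log|\nu|+O(1)}{2\pi\ii\nu}. \]
So the square of the norm is at most a constant times
\[ \sum_{\nu\neq0}\frac{|D(\nu)|^2}{\nu^2}\Big(1+\Big|\log\frac{|\nu|}{q}\Big|\Big)^2. \]
Consider the sum of $|D(\nu)|^2/\nu^2$ over $Y\leq|\nu|<2Y$. The points $\nu\alpha$ with $|\nu|<2Y$ are separated by a constant times $1/Y$, so the third bound in \eqref{eqn:dirichlet} shows that this sum is $O(Y^2/q^2)$. For $Y\geq q$, \eqref{eqn:listed} shows that it is $O(q/Y)$. Summing over dyadic $Y$ finishes the proof.
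\end{proof}

\begin{lem}\label{lem:frequencies}
If $\nu_n$ are integers with $\nu_n=O(q_n)$ and $\dZ{\nu_n\alpha}=O(1/q_n)$, then $e_{\nu_n}$ is central.
\end{lem}

\begin{proof}
\textsc{Step 1: one scale.} Let $\sigma^-=\sigma\circ R^{-q}$. Let $B_n$ be the disjoint union of the intervals $R^{-j}I$, $0\leq j<q$, where $I$ is the interval between $0$ and $\theta$. Then
\[ \sigma-\sigma^-=\sgn(\theta)\,(\delta-\chi_{B_n}). \]
Let $Z_n$ be the set where this function takes the smaller of its two values. Thus $Z_n=B_n$ for even $n$, and $Z_n$ is the complement of $B_n$ for odd $n$. We claim that
\begin{equation}\label{eqn:on Z}
\sup_{A\in\cA_1}|\chi_{Z_n}(Ae_{q_n}-e_{q_n}A)|_*\to0.
\end{equation}

Fix $\rho>0$. Let $F$ be the set on which both $q+\log w_q-L\sigma$ and $-q+\log w_{-q}+L\sigma^-$ are at most $\rho L/4$ in absolute value. By Lemma \ref{lem:sawtooth}, $\lambda(F)\to1$. Split $F$ into the $O(1/\rho)$ sets $E_k=F\cap\{k\rho\leq\sigma<(k+1)\rho\}$, and take $y\in E_k$ and $x\in E_l\cap Z_n$.

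If $l\leq k-2$, then $\sigma(x)\leq\sigma(y)-\rho$, and so $w_q(x)\leq e^{-\rho L/2}w_q(y)$. If $l\geq k+2$, then $\sigma(x)\geq\sigma(y)+\rho$. As $x\in Z_n$, this forces $\sigma^-(x)\geq\sigma^-(y)+\rho$, and so $w_{-q}(x)\leq e^{-\rho L/2}w_{-q}(y)$. In both cases Lemma \ref{lem:conj} gives
\[ |\chi_{E_l\cap Z_n}A\chi_{E_k}|_*\leq e^{-\rho L/2}. \]

Now let $|k-l|\leq1$. Since $e_q$ is a constant multiple of $\exp(2\pi\ii\sigma)$, it is within $O(\rho)$ of a constant on $E_k\cup E_l$. Hence
\[ |\chi_{E_l\cap Z_n}(Ae_q-e_qA)\chi_{E_k}|_*=O(\rho)\,\lambda(E_k)^{1/p}\lambda(E_l)^{1/p'}. \]
By H\"older's inequality these terms add up to $O(\rho)$. Letting $n\to\infty$ and then $\rho\to0$ proves \eqref{eqn:on Z}.

\smallskip
\noindent\textsc{Step 2: two adjacent scales.} For even $k$ consider the tower
\[ Y_k=\bigcup_{0\leq j<q_k}R^{-j}[0,|\theta_{k+1}|)\subset B_k. \]
It is disjoint from $B_{k+1}$. Indeed, a common point would give $j<q_k$ and $j'<q_{k+1}$ with $(j-j')\alpha\in(0,2|\theta_{k+1}|)$ modulo $1$. Then $\nu=j-j'+q_{k+1}$ would satisfy $0<\nu<q_{k+2}$ and $\dZ{\nu\alpha}<|\theta_{k+1}|$, contrary to \eqref{eqn:cf}. So $Y_k\subset Z_k\cap Z_{k+1}$.

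The quantity $\sup_{A\in\cA_1}|\chi_{Y_k}(Ae_\nu-e_\nu A)|_*$ is even and subadditive in $\nu$. By \eqref{eqn:on Z} it tends to $0$ for $\nu=q_k$ and for $\nu=q_{k+1}$. Fix $\ell$ and let $k\in[n,n+\ell]$ be even. The vectors $(q_k,p_k)$ and $(q_{k+1},p_{k+1})$ form a basis of $\mathbb Z^2$, so Cramer's rule gives $\nu_n=bq_k+b'q_{k+1}$ with integers
\[ |b|,|b'|\leq|\nu_n||\theta_k|+q_{k+1}\dZ{\nu_n\alpha}=O_\ell(1). \]
Let $Y$ be the union of the $Y_k$ over even $k\in[n,n+\ell]$. We conclude that
\[ \sup_{A\in\cA_1}|\chi_Y(Ae_{\nu_n}-e_{\nu_n}A)|_*\to0\quad\text{as } n\to\infty. \]

\smallskip
\noindent\textsc{Step 3: the towers cover.} We argue as in \cite[Section 3]{cc}. The measures $\lambda(Y_k)=q_k|\theta_{k+1}|$ are bounded away from $0$. For even $k<k'$, apply Denjoy--Koksma at time $q_{k'}$ to $\chi_{Y_k}$, whose variation is at most $2q_k$, and integrate over one level of $Y_{k'}$. This gives
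\[ |\lambda(Y_k\cap Y_{k'})-\lambda(Y_k)\lambda(Y_{k'})|\leq 2q_k/q_{k'}, \]
which decays exponentially in $k'-k$. So the sum of $\chi_{Y_k}$ over even $k\in[n,n+\ell]$ has mean at least a constant times $\ell$, and variance $O(\ell)$. By Chebyshev's inequality, $1-\lambda(Y)=O(1/\ell)$ uniformly in $n$. Therefore
\[ \limsup_{n\to\infty}\sup_{A\in\cA_1}|Ae_{\nu_n}-e_{\nu_n}A|_*=O(\ell^{-1/p'}), \]
and $\ell$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:bounded type}
The sequence $U^{q_n}$ is central.
\end{lem}

\begin{proof}
We first show that towers are central. Let $J_n$ be any intervals of length at most $|\theta_n|$, and let $\chi_n$ be the indicator of the disjoint union $\bigcup_{0\leq j<q}R^{-j}J_n$. Its Fourier coefficients satisfy $|\hat\chi_n(\nu)|\leq|D(\nu)|\min(1/q,1/|\nu|)$. If the integers in $[bq,(b+1)q)$ are listed as in \eqref{eqn:listed}, then
\[ |\hat\chi_n(\nu_k)|=O\Big(\frac1{k(1+|b|)}\Big). \]
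This majorant lies in $\ell^{r'}$, where $r'>1$ is conjugate to $r=\max(p,p')$.

Discard the frequencies with $|\nu|>Cq$ or $\dZ{\nu\alpha}>C/q$. By \eqref{eqn:dirichlet} each discarded coefficient is at most $1/C$. So their $\ell^{r'}$ norm tends to $0$ as $C\to\infty$, uniformly in $n$. By the Hausdorff--Young inequality, so does the $L^r$ norm of the discarded part of $\chi_n$. The remaining part has $O(C^2)$ frequencies and is central by Lemma \ref{lem:frequencies}. By \eqref{eqn:small}, $\chi_n$ is central.

In view of Lemma \ref{lem:three lines}, it remains to prove tameness, for $m_n=q_n$, of
\[ \Delta=\sum_{j=0}^{q-1}\phi\circ R^j,\qquad \phi(x)=\log\{x+\theta\}-\log\{x\}. \]
Fix an integer $C\geq2$ and let $J=[-C|\theta|,C|\theta|)$. Off $J$, the function $\phi(x)=\log(1+\theta/x)$ is monotone and bounded by $2/C$. By Denjoy--Koksma, the terms of $\Delta(x)$ with $R^jx\notin J$ add up to a constant plus $O(1/C)$.

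Cut $J$ into intervals of length $|\theta|/C^3$, and take the partition of $[0,1)$ generated by the towers over these intervals. Its atoms and their translates have central indicators, by the first part of the proof. Let $F$ be the set of $x$ such that the points $R^jx$, $0\leq j<q$, stay at distance at least $|\theta|/C$ from $0$ and from $-\theta$. Then $\lambda(F)\geq1-4/C$.

On any of our small intervals visited by such an orbit segment, $|\phi'|\leq4C/|\theta|$, so $\phi$ has oscillation at most $4/C^2$. By \eqref{eqn:cf} the segment visits $J$ at most $2C$ times, and each small interval at most once. Points in the same atom visit the same small intervals. So $\Delta$ has oscillation $O(1/C)$ on the intersection of $F$ with each atom, as required.
\end{proof}

We now return to an arbitrary irrational $\alpha$.

\begin{proof}[Proof of Proposition \ref{prop:copies}]
We will find a central sequence of unimodular functions $\zeta_j$ with the following property. For each integer $\nu\neq0$ there are integers $m_j$, and constants $\omega_j\in S^1$ bounded away from $1$, such that
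\begin{equation}\label{eqn:weyl}
\dZ{m_j\alpha}\to0,\qquad U^{m_j}\text{ is central},\qquad \zeta_j^\nu\circ R^{m_j}-\omega_j\zeta_j^\nu\to0\text{ in measure}.
\end{equation}

\smallskip
\noindent\textsc{Case 1:} the partial quotients are unbounded. Pass to a subsequence of $n$ along which $\delta\to0$, and put
\[ k=\lceil(\delta L)^{-1/2}\rceil,\qquad m=kq,\qquad \kappa=k^2q\theta L,\qquad h=\log w_m. \]
Then $|\kappa|\geq1$ and $k^2\delta\leq\max(\delta,4/L)\to0$. In particular $\dZ{m\alpha}\leq k|\theta|\to0$. If $x=(l+t)/q$ with $\epsilon\leq t\leq1-\epsilon$, then for large $n$ Lemma \ref{lem:block}(1) gives
\[ h(R^mx)-h(x)=\sum_{s=0}^{k-1}\big[G_l(t+(k+s)q\theta)-G_l(t+sq\theta)\big]=\kappa+O(k^2\delta/\epsilon). \]
So $h\circ R^m-h-\kappa\to0$ in measure, and $h\circ R^m-h$ is tame for the trivial partition. By Lemma \ref{lem:three lines}, $U^m$ and $\zeta=\exp(\ii h/\kappa)$ are central. They satisfy \eqref{eqn:weyl} with $\omega_j=\exp(\ii\nu)\neq1$.

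\smallskip
\noindent\textsc{Case 2:} the partial quotients are bounded. Take $\zeta_n=e_{q_n}$, which is central by Lemma \ref{lem:frequencies}. Given $\nu$, choose $d$ so large that $|\nu q_n\theta_{n+d}|\leq1/2$ for all $n$. These numbers are also bounded away from $0$. By Lemma \ref{lem:bounded type}, \eqref{eqn:weyl} holds with $m_n=q_{n+d}$ and $\omega_n=\exp(2\pi\ii\nu q_n\theta_{n+d})$.

\smallskip
In either case, let $f$ and $g$ be bounded and let $\nu\neq0$. By \eqref{eqn:weyl} and the continuity of translation in $L^p$ and $L^{p'}$, uniformly in $A\in\cA_1$,
\begin{align*}
\langle A(\zeta_j^\nu f),g\rangle&=\langle U^{m_j}A(\zeta_j^\nu f),U^{m_j}g\rangle\\
&=\langle AU^{m_j}(\zeta_j^\nu f),U^{m_j}g\rangle+o(1)=\omega_j\langle A(\zeta_j^\nu f),g\rangle+o(1).
\end{align*}
Hence $\|\zeta_j^\nu f\otimes g\|\to0$. Since every integer power of $\zeta_j$ is central, we also have $\|\zeta_j^kf\otimes\zeta_j^lg-\zeta_j^{k+l}f\otimes g\|\to0$. This proves the first assertion for bounded $f,g$ and Laurent polynomials $b,c$. The general case follows by density.

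Evaluating at $A=I$ shows that $\int b(\zeta_j)\phi\,d\lambda\to\int b\int\phi\,d\lambda$ for all $b\in C(S^1)$ and $\phi\in L^1$. Applying this to $|b|^p$ and $|f|^p$, and to $|c|^{p'}$ and $|g|^{p'}$, gives the assertions about norms.
\end{proof}

Since $L^p$ is reflexive, the space of bounded operators on it is the dual of the projective tensor product of $L^p$ and $L^{p'}$. The algebra $\cA$ is weak$^*$ closed. So every weak$^*$ continuous functional on $\cA$ of norm less than $\eta$ can be written as
\begin{equation}\label{eqn:predual}
\sum_{k=1}^\infty\mu_k\,u_k\otimes v_k,\qquad \|u_k\|_p=\|v_k\|_{p'}=1,\quad\mu_k\geq0,\quad\sum_k\mu_k<\eta.
\end{equation}

Fix disjoint arcs in $S^1$, indexed by $k\geq1$. Let $b_k$ be a real continuous function supported in the $k$th arc, odd about its midpoint, with $\|b_k\|_p=1$. Put $c_k=\sgn(b_k)|b_k|^{p-1}$. Then $\int b_k=\int c_k=0$ and $\|c_k\|_{p'}=\int b_kc_k=1$. Given a sum \eqref{eqn:predual}, an integer $s$ and signs $\epsilon_k=\pm1$, set
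\begin{equation}\label{eqn:uv}
u^{(j)}=\sum_{k\leq s}\epsilon_k\mu_k^{1/p}b_k(\zeta_j)u_k,\qquad v^{(j)}=\sum_{k\leq s}\epsilon_k\mu_k^{1/p'}c_k(\zeta_j)v_k.
\end{equation}
The terms of each sum have disjoint supports. So Proposition \ref{prop:copies} gives $\|u^{(j)}\|_p<\eta^{1/p}$ and $\|v^{(j)}\|_{p'}<\eta^{1/p'}$ for large $j$. For all $f$ and $g$ it also gives
\begin{equation}\label{eqn:add}
(f+u^{(j)})\otimes(g+v^{(j)})\to f\otimes g+\sum_{k\leq s}\mu_k\,u_k\otimes v_k\quad\text{in norm}.
\end{equation}

\begin{lem}\label{lem:factor}
Let $\Lambda$ be a weak$^*$ continuous functional on $\cA$ with $\|\Lambda-f\otimes g\|<\eta$. Then $\Lambda=f'\otimes g'$ for some $f',g'$ with $\|f'-f\|_p\leq2\eta^{1/p}$ and $\|g'-g\|_{p'}\leq2\eta^{1/p'}$.
\end{lem}

\begin{proof}
Choose $\eta_1,\eta_2,\ldots>0$ with $\sum\eta_l^{1/p}\leq\eta^{1/p}$ and $\sum\eta_l^{1/p'}\leq\eta^{1/p'}$. Write $\Lambda-f\otimes g$ in the form \eqref{eqn:predual}. Taking $s$ and then $j$ large in \eqref{eqn:add}, we obtain $f_1$ within $\eta^{1/p}$ of $f$ and $g_1$ within $\eta^{1/p'}$ of $g$ such that $\|\Lambda-f_1\otimes g_1\|<\eta_1$. Repeat with $f_1,g_1,\eta_1$ in place of $f,g,\eta$, and so on. The resulting sequences converge, and their limits are the required vectors.
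\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\rho$ be the supremum in \eqref{eqn:distance}. If $f\otimes g$ vanishes on $\cS$, then $g$ annihilates $\overline{\cS f}\in\Lat\cS$, and so $|\langle Bf,g\rangle|\leq\rho\|f\|_p\|g\|_{p'}$. Lemma \ref{lem:factor} makes this estimate stable. Suppose $f$ and $g$ have norm at most $3$, and $f\otimes g$ is within $\eta$ of a weak$^*$ continuous functional vanishing on $\cS$. Then
\begin{equation}\label{eqn:stable}
|\langle Bf,g\rangle|\leq\rho\|f\|_p\|g\|_{p'}+o(1)\quad\text{as }\eta\to0,
\end{equation}
uniformly in $f$ and $g$.

Take a sum \eqref{eqn:predual} with $\sum\mu_k<1$ which vanishes on $\cS$. Since $\cS$ is weak$^*$ closed, \eqref{eqn:distance} will follow by duality once we show that
\begin{equation}\label{eqn:seven}
\Big|\sum_k\mu_k\langle Bu_k,v_k\rangle\Big|\leq7\rho.
\end{equation}
Write $\beta_{j,k}(b,c)=\langle B(b(\zeta_j)u_k),c(\zeta_j)v_k\rangle$. For each of the pairs $(b,c)=(1+b_k,1-c_k)$, $(b_k,1)$ and $(1,c_k)$ we have $\int bc=0$. So Proposition \ref{prop:copies} and \eqref{eqn:stable} bound $\limsup_j|\beta_{j,k}(b,c)|$ by $4\rho$, $\rho$ and $\rho$ respectively. By bilinearity,
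\[ \limsup_{j\to\infty}|\langle Bu_k,v_k\rangle-\beta_{j,k}(b_k,c_k)|\leq6\rho. \]

Next apply \eqref{eqn:stable} to the vectors \eqref{eqn:uv}, using \eqref{eqn:add} with $f=g=0$. Averaging over the $2^s$ choices of signs removes the cross terms and leaves
\[ \limsup_{j\to\infty}\Big|\sum_{k\leq s}\mu_k\beta_{j,k}(b_k,c_k)\Big|\leq\rho+o(1)\quad\text{as }s\to\infty. \]
The last two displays give \eqref{eqn:seven}.

The two reflexivity statements are the cases in which $\cS$ is the weak$^*$ closure of the polynomials in $T$, and in which $\cS=\cA$.

Finally, let $f\in L^p$. Since $\|f\otimes\zeta_j\|\to0$ and $\|\zeta_j\|_{p'}=1$, Lemma \ref{lem:factor} provides $f'$ arbitrarily close to $f$ and $g'\neq0$ with $f'\otimes g'=0$. Then $\overline{\cA f'}$ is a proper hyperinvariant subspace containing $f'$.
\end{proof}

\section{Proof of Theorem A}\label{sec:cyclic}

Assume \eqref{eqn:condition}. Throughout this section $n\to\infty$ along even indices for which $a_{n+1}/\log q_n\to\infty$. Put $N=L/\delta$. Then
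\[ \theta>0,\qquad N\to\infty,\qquad \delta^2N=\delta L\to0. \]
We look for a polynomial in $T$ which nearly annihilates the indicator of a large set, and which turns some very small function into approximately the constant $1$.

\begin{prop}\label{prop:spread}
Fix $0<\epsilon<1/10$ and let $V=\{x:\epsilon\leq\{qx\}\leq1-\epsilon\}$. There are functions $u\geq0$ and polynomials $P(z)=\sum_{0\leq k\leq1/\delta}c_kz^{kq}$ with $c_k\geq0$, depending on $n$, such that
\begin{enumerate}
\item $\|u\|_\infty\to0$ and $\|P(T)\chi_V\|_\infty\to0$;
\item $\|P(T)u\|_\infty\leq1+o(1)$, and $P(T)u\to1$ uniformly on $V$.
\end{enumerate}
\end{prop}

Each application of $R^q$ advances $t=\{qx\}$ by $\delta$. We begin by adding up Lemma \ref{lem:block} along this slow drift. Let
\[ \psi(t)=\tfrac12\{t\}(1-\{t\}). \]

\begin{lem}\label{lem:run}
The following hold uniformly in $0\leq k\leq1/\delta$ and in $x=(l+t)/q$, where $l\in\mathbb Z$ and $0<t<1$.
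\begin{enumerate}
\item $kq+\log w_{kq}(x)\leq N\big(\psi(t)-\psi(t+k\delta)+o(1)\big)$.
\item Let $I_0\subset(0,1)$ be a compact interval containing $1/2$. There are functions $\varphi_l$, converging to $-\psi$ in $C^2(I_0)$ uniformly in $l$, such that whenever $t,t+k\delta\in I_0$,
\[ kq+\log w_{kq}(x)=N\big(\varphi_l(t+k\delta)-\varphi_l(t)\big)+o(1). \]
\end{enumerate}
\end{lem}

\begin{proof}
We have $w_{kq}(x)=\prod_{j<k}w_q(x+j\theta)$, and $\{q(x+j\theta)\}=\{t+j\delta\}$. At most two of these $k$ numbers exceed $1-\delta$. So Lemma \ref{lem:block}(2) gives
\[ kq+\log w_{kq}(x)\leq L\sum_{j<k}\big(\{t+j\delta\}-\tfrac12\big)+O(k+L). \]
Since $\psi'(t)=\frac12-\{t\}$ has bounded variation, the sum is $(\psi(t)-\psi(t+k\delta))/\delta+O(1)$. As $1/\delta+L=o(N)$, this proves (1).

For (2), let
\[ \varphi_l(t)=-\frac18+\frac1L\int_{1/2}^tG_l(s-\delta/2)\,ds. \]
By Lemma \ref{lem:block}, $\varphi_l'(t)\to t-\frac12$ and $\varphi_l''\to1$ uniformly on $I_0$, so $\varphi_l\to-\psi$ in $C^2(I_0)$. Since $G_l''$ is bounded near $I_0$, the midpoint rule gives
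\[ N\big(\varphi_l(t+\delta)-\varphi_l(t)\big)=\frac1\delta\int_{t-\delta/2}^{t+\delta/2}G_l(s)\,ds=G_l(t)+O(\delta^2). \]
Adding $k\leq1/\delta$ such identities proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Let $\eta=\epsilon^2/10$, and let $\mathcal K$ be the set of integers $k$ with $\epsilon/2\leq k\delta\leq1-\epsilon/2$. Define
\[ \gamma(s)=-\frac{s(1-s)}2+\eta\Big(s-\frac{s^2}2\Big),\qquad A=\sum_{k\in\mathcal K}e^{kq+N\gamma(k\delta)}\,T^{kq}. \]
Note that $-\psi\leq\gamma\leq-\psi+\eta/2$ on $[0,1]$. We will show that $A\chi_V\leq e^{-4\eta N}$ for large $n$. We will also construct $u_0$ with $0\leq u_0\leq e^{2\eta N}$ such that $Au_0$ has the properties in (2). Then $P(T)=e^{3\eta N}A$ and $u=e^{-3\eta N}u_0$ are as required.

\smallskip
\noindent\textsc{Step 1: the bound on $A\chi_V$.} For $s,y\in[0,1]$, direct calculation gives
\[ \psi(y-s)-\psi(y)-\psi(s)=-\min(s,y)\big(1-\max(s,y)\big). \]
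Let $t=\{qx\}$, $k\in\mathcal K$, $s=k\delta$ and $y=\{t+s\}$. The $k$th term of $A\chi_V(x)$ vanishes unless $y\in[\epsilon,1-\epsilon]$. In that case the expression above is at most $-\epsilon^2/2=-5\eta$. Since $\psi(t)=\psi(y-s)$, Lemma \ref{lem:run}(1) bounds the term by $\exp(N(-5\eta+\eta/2+o(1)))$. There are at most $1/\delta\leq N$ terms, so $A\chi_V\leq e^{-4\eta N}$ for large $n$.

\smallskip
\noindent\textsc{Step 2: the function $u_0$.} Let
\[ I=\Big[\frac\epsilon4,1-\frac\epsilon4\Big],\qquad \tau(y)=\frac{(1-\eta)(1-y)}\eta,\qquad S=\tau^{-1}\Big[\frac\epsilon2,1-\frac\epsilon2\Big]. \]
Then $S$ is a compact subinterval of $[1-2\eta,1)$. Apply Lemma \ref{lem:run}(2) with $I_0\supset I\cup S$, and set
\[ E_l(t,y)=\varphi_l(y)-\varphi_l(t)+\gamma(y-t),\qquad(t,y)\in I\times S. \]
Uniformly in $l$, these functions converge in $C^2$ to $E(t,y)=\psi(t)-\psi(y)+\gamma(y-t)$, and
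\[ \partial_tE(t,y)=\eta\,(\tau(y)-t). \]
So for large $n$ the function $E_l(\cdot,y)$ is strictly concave, and it attains its maximum $M_l(y)$ at an interior point $\tau_l(y)$ of $I$. By the implicit function theorem, $\tau_l\to\tau$ in $C^1(S)$. By Taylor's theorem, uniformly in $l,t,y$,
\begin{equation}\label{eqn:taylor}
E_l(t,y)-M_l(y)=-\Big(\frac\eta2+o(1)\Big)(\tau_l(y)-t)^2.
\end{equation}
For $y\in S$ we have $E(\frac12,y)\geq\frac18-\psi(y)-\frac18\geq-\eta$. So $M_l\geq-2\eta$ for large $n$.

For $0\leq l<q$ and $y\in S$ define
\[ u_0\Big(\frac{l+y}q\Big)=\frac{\xi}{\sqrt{2\pi}}\,e^{-NM_l(y)},\qquad\text{where }\ \xi=(1-\eta)\,\delta\sqrt{N/\eta}, \]
and let $u_0=0$ elsewhere. Since $\delta^2N\to0$, we have $\xi\to0$. In particular $u_0\leq e^{2\eta N}$ for large $n$.

\smallskip
\noindent\textsc{Step 3: the function $Au_0$.} Let $x=(l+t)/q$ with $0<t<1$. The $k$th term of $Au_0(x)$ vanishes unless $\{t+k\delta\}\in S$. If $t+k\delta\geq1$, then $\{t+k\delta\}<k\delta\leq1-\epsilon/2$, and this point is not in $S$. So a nonzero term has $t+k\delta\in S$, which forces $t\in[\epsilon/2-2\eta,1-\epsilon/2]\subset I$. Thus $Au_0(x)=0$ if $t\notin I$.

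For $t\in I$, Lemma \ref{lem:run}(2) and \eqref{eqn:taylor} give
\[ Au_0(x)=(1+o(1))\frac{\xi}{\sqrt{2\pi}}\sum_{k\in\mathcal K,\ t+k\delta\in S}\exp\big(-(\tfrac12+o(1))z_k^2\big), \]
where $z_k=\sqrt{\eta N}\,(\tau_l(t+k\delta)-t)$. Since $\tau_l'\to-(1-\eta)/\eta$, the $z_k$ form a decreasing sequence with gaps $(1+o(1))\xi$. As $\xi\to0$, the right side is a Riemann sum for $(2\pi)^{-1/2}\int e^{-z^2/2}dz$ over some interval. Hence $Au_0\leq1+o(1)$ uniformly.

Finally, suppose $t\in[\epsilon,1-\epsilon]$. Every integer $k$ with $t+k\delta\in S$ has $k\delta\in[\epsilon-2\eta,1-\epsilon]$, and so belongs to $\mathcal K$. The endpoints of $\tau_l(S)$ tend to $\epsilon/2$ and $1-\epsilon/2$. So the interval spanned by the $z_k$ contains $[-\epsilon\sqrt{\eta N}/4,\ \epsilon\sqrt{\eta N}/4]$ for large $n$. Therefore $Au_0\to1$ uniformly on $V$.
\end{proof}

\begin{rem}
Both parts of \eqref{eqn:condition} have been used. The parity of $n$ fixes the sign of the exponent in Step 1, and $\delta L\to0$ makes the mesh of the Riemann sum in Step 3 tend to zero.
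\end{rem}

\begin{proof}[Proof of Theorem A]
We first check that \eqref{eqn:condition} holds almost everywhere. For almost every $\alpha$, $\log q_n=O(n)$ \cite[Theorem 31]{khinchin}. Also, for any positive sequence $\Phi(m)$, the inequality $a_m\geq\Phi(m)$ almost surely has infinitely many solutions if $\sum1/\Phi(m)$ diverges, and finitely many if it converges \cite[Theorem 30]{khinchin}. Apply the divergent case with $\Phi(m)=m\log(m+1)$ for odd $m$ and $\Phi(m)=m^2$ for even $m$, and the convergent case with $\Phi(m)=m^2$. We find that almost surely $a_m\geq m\log(m+1)$ for infinitely many odd $m$, which gives \eqref{eqn:condition}. (Apart from the parity, this also follows from \cite[Proposition 2.1]{cc}, since $\log q_n\leq a_1+\cdots+a_n$.)

Now let $\alpha$ satisfy \eqref{eqn:condition} and let $1\leq p<\infty$. Fix $\epsilon$ and take $V$, $u$ and $P$ from Proposition \ref{prop:spread}. For continuous functions $f$ and $h$ on the circle, put
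\[ \tilde f=f\chi_V+hu. \]
The coefficients of $P$ are nonnegative, so $|P(T)(f\chi_V)|\leq\|f\|_\infty P(T)\chi_V\to0$ uniformly. Each rotation $R^{kq}$ occurring in $P(T)$ moves points by $k\theta\leq1/q$. So, if $\omega$ is the modulus of continuity of $h$,
\[ |P(T)(hu)-h\,P(T)u|\leq\omega(1/q)\,P(T)u\to0 \]
uniformly. Since $\lambda(V)=1-2\epsilon$, we obtain
\[ \limsup\|\tilde f-f\|_p\leq(2\epsilon)^{1/p}\|f\|_\infty,\qquad\limsup\|P(T)\tilde f-h\|_p\leq(2\epsilon)^{1/p}\|h\|_\infty. \]

Let $X$ be the $\ell^p$-direct sum of finitely or countably many copies of $L^p$, and let $\mathbf T$ act as $T$ on each. Vectors with finitely many nonzero coordinates, all continuous, are dense in $X$. The polynomial $P$ does not depend on $f$ or $h$, so the construction applies to all coordinates at once. Since $\epsilon$ is arbitrary, for every nonempty open $O\subset X$ the open set
\[ \{\mathbf f\in X: Q(\mathbf T)\mathbf f\in O\text{ for some polynomial }Q\} \]
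is dense. The cyclic vectors of $\mathbf T$ form the intersection of these sets as $O$ runs over a countable base. By Baire's theorem this is a dense $G_\delta$ set.
\end{proof}

\end{document}
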